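# Indirect limits on r-mode gravitational waves from twelve supernova remnants

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive limits on $r$-mode emission from the twelve young supernova remnants that Lindblom and Owen searched between 15 and 150 Hz. The limits follow from a lower bound on damping at the base of a thin elastic crust. The bound has no adjustable slippage factor, holds through crustal resonances, and allows any magnetic field geometry. For a fiducial star no hotter than $10^9$ K, the mode is stable below 164 Hz. This excludes self-sustained $r$-mode emission throughout the searched band, where current direct limits allow amplitudes of about $5\times10^{-4}$ or more. If the star in G189.1+3.0 lacks fast neutrino cooling, its $r$-mode strain is below $1.7\times10^{-27}$ at every frequency. These limits depend on the stellar model, and they do not improve the limits on static deformations.

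## I. Introduction

A young neutron star can radiate continuous gravitational waves through a static deformation or through an unstable $r$-mode. A limit on the intrinsic strain $h_0$ at frequency $f$, for a star at distance $D$, limits the mode amplitude through [1]

$$
\alpha\simeq0.028\left(\frac{h_0}{10^{-24}}\right)\left(\frac{100\ \mathrm{Hz}}{f}\right)^3\left(\frac{D}{1\ \mathrm{kpc}}\right). \tag{1}
$$

Lindblom and Owen [2] reached $h_0\approx10^{-25}$ for twelve supernova remnants (SNRs) between 15 and 150 Hz. (They print the coefficient in Eq. (1) as 0.28.) Searches of the third and fourth observing runs went deeper [3, 4]. The best limit in Ref. [4], for any remnant and frequency, is about $4\times10^{-26}$. Even that strain would give only $\alpha\lesssim5\times10^{-4}$ for the nearest of the twelve at 150 Hz.

Whether an $r$-mode can exist in this band depends on its damping. With interior viscosity alone, it can radiate down to about 80 Hz [5, 6]. A boundary layer under a rigid crust damps it much more strongly [7–9], especially in a magnetic field [10]. But an elastic crust tends to follow the core, which reduces the damping by the square of the slippage between them.

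Levin and Ushomirsky [11] estimated the slippage as the squared ratio of the crust's torsional frequency to the mode frequency. Their calculation and later ones [12, 13] treated particular unmagnetized stars and found a strong dependence on the model. Such models already suggest stability at low frequencies. In applications, however, the slippage is a free parameter and the layer is often omitted [6, 14].

Here we prove that the damping of a thin crust has a floor. Without a magnetic field, this turns the estimate of Ref. [11] into an inequality. With a field, part of the layer becomes almost lossless, and we show that the crust cannot confine its slip to that part. We then apply the floor to the twelve SNRs. We analyze no new data.

## II. Damping

### A. Setup

Our model makes three assumptions.

1. The star is Newtonian and slowly rotating, and the mode is linear. In the core it is the classical $l=m=2$ $r$-mode, with rotating-frame frequency $\omega=2\Omega/3=\pi f$. We work to leading order in the crust's share of the mass.
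2. The crust is a thin elastic shell of column mass $\Sigma$, with a sharp base at radius $R_b$. It moves without shear across its thickness, as it does well below its first radial overtone.
3. Under the crust is a laminar layer of a single fluid, with density $\rho$ and viscosity at least $\eta$. As in Ref. [10], waves launched into the core do not return.

We resolve horizontal vectors along $(\hat\theta\pm i\hat\phi)/\sqrt2$. For time dependence $e^{i\omega t}$, the inertial and Coriolis acceleration $-\omega^2\xi+2i\omega\Omega\cos\theta\,\hat r\times\xi$ has components $-\omega^2\lambda_\pm\xi_\pm$, where

$$
\lambda_\pm=1\mp3\cos\theta .
$$

The symbol $\int$ denotes integration over the unit sphere and summation over both components, and $(v,w)=\int v^*w$. We write $P$ for the set where $\lambda>0$ and $E$ for the set where $\lambda<0$.

With the amplitude scaled out, the core displacement is $(r/R_b)^2u$, where

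$$
u_\pm\propto\sin\theta\,(1\pm\cos\theta)\,e^{2i\phi},\qquad (u,u)=1 .
$$

The crust displacement is $(r/R_b)(u+s)$, so $s$ is the slip at the base.

**The layer.** The layer's displacement $w$ relative to the core flow obeys [10]

$$
-\rho\omega^2\lambda w=\Gamma\,\partial_r^2w,\qquad w(R_b)=s .
$$

Here $\mathrm{Re}\,\Gamma=B_r^2/4\pi$ is the magnetic tension and $\mathrm{Im}\,\Gamma\ge\omega\eta$. Both may vary over the sphere.

Let $\chi=\arg\Gamma\in(0,\pi/2]$. The solution that decays inward exerts a traction $-\Gamma\partial_rw=-\Sigma\omega^2zs$ on the crust, with

$$
z=\frac{\sqrt{\rho|\lambda\Gamma|}}{\Sigma\omega}\times
\begin{cases}e^{i(\pi+\chi)/2}&\text{on }P,\\ e^{i\chi/2}&\text{on }E.\end{cases} \tag{2}
$$

Define $\zeta=\Sigma^{-1}\sqrt{\rho\eta/2\omega}$ and $d=\mathrm{Im}\,z/\zeta$. Equation (2) gives

$$
\begin{aligned}
&d\ge\sqrt\lambda,\quad |z|\le\sqrt2\,\zeta d &&\text{on }P,\\
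&d\ge0,\quad |z|\le\sqrt2\,\mathrm{Re}\,z &&\text{on }E.
\end{aligned} \tag{3}
$$

In a strong field the layer carries Alfvén waves on $P$. On $E$ it is evanescent and dissipates almost nothing.

**The crust.** The elastic force per unit mass is $-\omega_t^2K(u+s)$. Here $\omega_t=2\pi f_t$ is the frequency of the fundamental $l=2$ torsional mode, and $K$ is self-adjoint, nonnegative and rotationally invariant.

Shear contributes $(l-1)(l+2)/4$ to $K$ on vector harmonics of degree $l$ and either parity. Compression and buoyancy add nonnegative terms for polar harmonics only. Hence

$$
Ku=u,\qquad (s,Ks)\ge(s_2,s_2), \tag{4}
$$

where $s_2$ is the $m=2$ part of $s$. We use no other property of $K$.

The mode's pressure and gravity exert a force $-\omega^2\lambda(r/R_b)^2u$ per unit mass. Let $hR_b$ be the mean height of the crust's mass above its base. Averaging the horizontal equation of motion over the column gives

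$$
qK(u+s)=\lambda(s-hu)-zs,\qquad q=\frac{\omega_t^2}{\omega^2}=\left(\frac{2f_t}{f}\right)^2. \tag{5}
$$

We keep the term $hu$ because it is the only thickness correction not multiplied by $s$ or $q$. We assume $0\le h\le1/20$; a typical value is 0.02.

**The rates.** The layer absorbs power $\tfrac12\Sigma\omega^3R_b^2\int\mathrm{Im}\,z\,|s|^2$. The mode energy is $\mathcal E=\omega^2N/4R_b^4$, where $N$ is the radial integral of the stellar density times $r^6$. The amplitude therefore decays at the rate

$$
\gamma_L=\sqrt{\frac{\rho\eta\omega}{2}}\;\frac{R_b^6}{N}\,S^2,\qquad S^2=\int d\,|s|^2. \tag{6}
$$

Radiation reaction makes it grow at the rate [5]

$$
\gamma_{\rm GW}=\frac{32\pi G}{225c^7}(2\pi f)^6N. \tag{7}
$$

### B. Target List

The targets are those of Ref. [2]: G1.9+0.3, G15.9+0.2, G18.9−1.1, G39.2−0.3, G65.7+1.2, G93.3+6.9, G189.1+3.0, G291.0−0.1, G330.2+1.0, G350.1−0.3, G353.6−0.7 and G354.4+0.0. The first and last may contain no neutron star.

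Distances and spin-down rates do not enter the stability condition, so one fiducial star serves for all twelve (Table I).

**Table I.** Adopted parameters. $T$ is the temperature at the base of the crust.

| Quantity | Value |
|---|---|
| $N$ | $1.1\times10^{56}$ g cm$^4$ |
| $R_b$ | 11 km |
| $\rho$ | $1.4\times10^{14}$ g cm$^{-3}$ |
| $\Sigma$ | $2.6\times10^{18}$ g cm$^{-2}$ |
| $f_t$ | 25 Hz |
| $\eta$ | $3\times10^{17}\,(10^8\,\mathrm{K}/T)^2$ g cm$^{-1}$ s$^{-1}$ |

The torsional frequency is half that used in Ref. [11]. The viscosity approximates the electron contribution of Ref. [15], including its kinematic corrections, at an electron density of $0.0025$ fm$^{-3}$. It is nine times smaller than the viscosity used in Ref. [10]. Both choices lower the damping.

We assume $T\le10^9$ K. Modified Urca emission cools a star to this temperature in about a year [16], and the youngest target is a century old.

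### C. Computations

We prove two bounds, valid for every solution of Eq. (5).

**Bound 1 (no field).** If $\Gamma=i\omega\eta$ and $\zeta\le10^{-2}$, then

$$
S^2\ge\frac{q^2}{1+0.09q+1.63q^2}. \tag{8}
$$

**Bound 2 (any field geometry).** If $\sqrt{\rho|\Gamma|}\le\Sigma\omega_t/2$ everywhere, $\zeta\le10^{-3}$ and $q\ge1/25$, then

$$
S^2\ge\min\left(\frac{q^2}{8},\ \frac1{400}\right). \tag{9}
$$

For Table I, the hypotheses of Bound 2 allow $|B_r|$ up to $6\times10^{13}$ G and $f$ up to 250 Hz. The condition on $\zeta$ can always be met by lowering $\eta$, which is only a lower bound on the viscosity.

**Angular averages.** Write $\langle F\rangle=\int F|u|^2$, with a subscript to restrict the integral to $P$ or $E$. Under the weight $|u|^2$, the variable $\lambda$ has density

$$
p(\lambda)=\frac{5}{1944}(2+\lambda)(4-\lambda)^3,\qquad -2\le\lambda\le4 .
$$

Its maximum is $p_*=45/128$ and its mean is zero. Termwise integration gives Table II.

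**Table II.** Moments of $|\lambda|$.

| $j$ | $-1/2$ | 0 | $1/2$ | 1 | $3/2$ | 2 |
|---|---|---|---|---|---|---|
| $\langle\lvert\lambda\rvert^j\rangle_P$ | 0.7358 | 0.4609 | 0.4135 | 0.4390 | 0.5164 | 0.6522 |
| $\langle\lvert\lambda\rvert^j\rangle_E$ | 0.8506 | 0.5391 | 0.4570 | 0.4390 | 0.4532 | 0.4907 |

As a check, a rigid unmagnetized crust has $s=-u$ and $S^2=0.8705$. For the star of Ref. [10], whose core has $N=8.6\times10^{55}$ g cm$^4$, Eq. (6) then gives a damping time of 52 s at $\Omega=8413$ s$^{-1}$ and $10^8$ K. The published value is 51.89 s.

**Two identities.** Take the inner product of Eq. (5) with $u$, using $Ku=u$ and $\langle\lambda\rangle=0$. Then take the real part of its inner product with $s$. The results are

$$
q+(u,(q-\lambda+z)s)=0, \tag{10}
$$

$$
q\,\mathrm{Re}(u,s)+q(s,Ks)+\int(\mathrm{Re}\,z-\lambda)|s|^2+h\,\mathrm{Re}(u,\lambda s)=0. \tag{11}
$$

We never invert Eq. (5), so resonances need no separate treatment.

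**Proof of Bound 1.** In this case $d=|\lambda|^{1/2}$ and $|z|=\sqrt2\,\zeta|\lambda|^{1/2}$. Applying the Cauchy–Schwarz and triangle inequalities to Eq. (10) gives

$$
q\le S\left[\big\langle(q-\lambda)^2|\lambda|^{-1/2}\big\rangle^{1/2}+\sqrt2\,\zeta\,\big\langle|\lambda|^{1/2}\big\rangle^{1/2}\right].
$$

The first average is $0.9696+0.0870q+1.5864q^2$. The second term enlarges the squared bracket by at most 2.7%. This proves Eq. (8). ∎

**Proof of Bound 2.** The previous argument fails because $d$ can be negligible on $E$. We use Eq. (11) to control the slip there.

*Step 1: combine the identities.* Choose $0<k\le1/3$ and $b\ge q$, and set

$$
y=h\left(1+\frac bq\right),\qquad A=\frac{kq(1+h)}{2b},\qquad A_1=\frac{kq(1+y)}{2b}.
$$

Add to $S^2$ the left side of Eq. (11) times $k$, and the real part of the left side of Eq. (10) times $2A_1$. Since $2A_1=2A+kh$,

$$
\begin{aligned}
S^2={}&2A_1q+\int(d+k\,\mathrm{Re}\,z-k\lambda)|s|^2+kq(s,Ks)\\
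&+2A\,\mathrm{Re}(u,(q+b-\lambda)s)+2A_1\mathrm{Re}(u,zs).
\end{aligned} \tag{12}
$$

*Step 2: remove $z$.* By Eq. (3) and the arithmetic–geometric mean inequality,

$$
2A_1|zus|\le
\begin{cases}
k\,\mathrm{Re}\,z\,|s|^2+\sqrt2A_1^2|z||u|^2/k&\text{on }E,\\
0.019\,d|s|^2+\sqrt2\,\zeta A_1^2|z||u|^2/0.019&\text{on }P.
\end{cases}
$$

The hypothesis on $\Gamma$ gives $|z|\le\sqrt{q|\lambda|}/2$. By Table II, the terms containing $|u|^2$ integrate to at most

$$
\frac{kq^2}{b}(1+y)^2Y,\qquad Y=0.083\,\frac{\sqrt q}{b}.
$$

On $P$ we also have $k\,\mathrm{Re}\,z\ge-0.001d$. The remaining coefficient of $|s|^2$ is therefore at least $0.98\sqrt\lambda-k\lambda$ on $P$, and at least $k|\lambda|$ on $E$.

*Step 3: complete the square.* This coefficient is nonnegative and axisymmetric, and the remaining linear term involves only $s_2$. We may therefore discard all other azimuthal orders.

By Eq. (4), the coefficient of $|s_2|^2$ is then at least

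$$
C=\begin{cases}0.98\sqrt\lambda+k(q-\lambda)&\text{on }P,\\ k(q+|\lambda|)&\text{on }E.\end{cases}
$$

Minimizing pointwise over $s_2$ gives

$$
S^2\ge\frac{kq^2}{b}\left[1+y-(1+h)^2X-(1+y)^2Y\right],\qquad
X=\frac{k}{4b}\left\langle\frac{(q+b-\lambda)^2}{C}\right\rangle. \tag{13}
$$

*Step 4: remove $h$.* The choices of $k$ and $b$ below satisfy $X+Y\le0.82$, $Y\le0.08$ and $y\le0.8$. Thus $(1+h/2)X+(2+y)Y<1$.

Since $2h\le y$, it follows that $(2h+h^2)X+(2y+y^2)Y\le y$. Equation (13) then implies

$$
S^2\ge\frac{kq^2}{b}(1-X-Y). \tag{14}
$$

*Step 5: bound $X$.* Split $X=X_E+X_P$, and put $W=\langle1\rangle_E=0.5391$.

Given $p\le p_*$ and total weight $W$, the average $\langle(q+|\lambda|)^{-1}\rangle_E$ is largest when the weight is packed next to $\lambda=0$. Hence

$$
X_E\le\frac{Wq+0.4390}{4b}+\frac W2+\frac{bp_*}{4}\ln\left(1+\frac{W}{p_*q}\right). \tag{15}
$$

On $P$ we use $C\ge\sqrt\lambda\,(0.98-k\sqrt\lambda)$ and $\sqrt\lambda\le2$. With $\beta=q+b$, this gives

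$$
X_P\le\frac{k}{4b}\min\left\{\frac{\Pi_1}{0.98-2k},\ \frac1{0.98}\left(\Pi_1+\frac{k\,\Pi_2}{0.98-2k}\right)\right\}, \tag{16}
$$

where

$$
\begin{aligned}
\Pi_1&=\langle(\beta-\lambda)^2\lambda^{-1/2}\rangle_P=0.7358\beta^2-0.8270\beta+0.5164,\\
\Pi_2&=\langle(\beta-\lambda)^2\rangle_P=0.4609\beta^2-0.8779\beta+0.6522 .
\end{aligned}
$$

*Step 6: the range $1/25\le q\le1/4$.* Take $k=1/3$ and $b=3/5$. Use the second entry in Eq. (16), and use $\sqrt q\le3q/2+1/6$ in $Y$.

All three upper bounds are then convex in $q$, so it suffices to check the endpoints:

| $q$ | $X_E$ | $X_P$ | $Y$ | Sum |
|---|---|---|---|---|
| $1/25$ | 0.656 | 0.083 | 0.032 | 0.771 |
| $1/4$ | 0.613 | 0.085 | 0.075 | 0.773 |

Equation (14) gives $S^2\ge(5/9)(0.227)q^2>q^2/8$.

*Step 7: the range $q\ge1/4$.* Take $b=q+1/2$ and $k=1/(8b)\le1/6$.

The first term of Eq. (15) decreases with $q$ and is at most 0.192. For the last term, use $\ln(1+x)\le x/\sqrt{1+x}$ together with $b^2\le1.27\,q(q+W/p_*)$. That term is then at most 0.152, so $X_E\le0.614$.

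Since $1\le\beta\le2b$, we have $\Pi_1\le2.944b^2$. The first entry in Eq. (16) then gives $X_P\le0.143$. Also $Y\le0.059$, because $\sqrt q/b\le1/\sqrt2$.

Finally $q/b\ge1/3$, so Eq. (14) gives $S^2\ge0.184/72>1/400$. ∎

## III. Upper Limits

For the parameters of Table I, Eqs. (6) and (7) become

$$
\gamma_L=1.60\times10^{-4}\,\mathrm{s}^{-1}\;S^2\left(\frac{10^9\,\mathrm K}{T}\right)\left(\frac{f}{150\,\mathrm{Hz}}\right)^{1/2},
$$

$$
\gamma_{\rm GW}=1.056\times10^{-7}\,\mathrm{s}^{-1}\left(\frac{f}{150\,\mathrm{Hz}}\right)^{6}.
$$

Between 133 and 250 Hz, Bound 2 gives

$$
\frac{\gamma_L}{\gamma_{\rm GW}}\ge2.34\left(\frac{10^9\,\mathrm K}{T}\right)\left(\frac{150\,\mathrm{Hz}}{f}\right)^{19/2}. \tag{17}
$$

Below 133 Hz the ratio exceeds $7\,(10^9\,\mathrm K/T)$. The mode is therefore stable below the frequencies $f_c$ in Table III. Any other dissipation only raises them.

**Table III.** Minimum damping ratio at the top of the searched band, and the frequency $f_c$ below which the mode is stable.

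| $T$ (K) | $\gamma_L/\gamma_{\rm GW}$ at 150 Hz, Bound 2 | $f_c$ (Hz), Bound 2 | $f_c$ (Hz), Bound 1 |
|---|---|---|---|
| $10^9$ | 2.3 | 164 | 203 |
| $3\times10^8$ | 7.8 | 186 | 231 |
| $10^8$ | 23 | 209 | 259 |

**Within the model, none of the twelve SNRs can sustain an $r$-mode between 15 and 150 Hz.** Across that band, $\gamma_L-\gamma_{\rm GW}\ge1.2\times10^{-7}$ s$^{-1}$ for every $T\le10^9$ K. Without fresh excitation, both $\alpha$ and $h_0$ fall by more than $10^{16}$ in ten years. No assumption about saturation or spin-down enters this conclusion.

Above $f_c$ a mode may survive, but it heats the star. We use the heat-balance argument developed for accreting stars and millisecond pulsars [17–19].

The gravitational-wave luminosity is $L_{\rm GW}=(2\pi^2c^3/5G)f^2D^2h_0^2$. Radiation reaction supplies the mode with power $2\gamma_{\rm GW}\mathcal E=L_{\rm GW}/2$. Suppose the amplitude is steady, this power becomes heat, and the star is not warming up. Then the power cannot exceed the total cooling luminosity $L$, so

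$$
h_0\le1.15\times10^{-25}\left(\frac{L}{10^{36}\ \mathrm{erg\,s^{-1}}}\right)^{1/2}\left(\frac{100\ \mathrm{Hz}}{f}\right)\left(\frac{1\ \mathrm{kpc}}{D}\right). \tag{18}
$$

This bound weakens at low frequencies, where Table III takes over. Together they give a single limit for all frequencies.

For G189.1+3.0, at 1.5 kpc, an atmosphere fit gives a redshifted surface temperature of $6.8\times10^5$ K and a photon luminosity of $2.6\times10^{32}$ erg s$^{-1}$ [20]. An iron envelope obeys [21]

$$
T=1.288\times10^8\,\mathrm K\,\left(T_{s6}^4/g_{14}\right)^{0.455},
$$

where $T_{s6}$ is the local surface temperature in $10^6$ K and $g_{14}$ is the surface gravity in $10^{14}$ cm s$^{-2}$. For $1.4\,M_\odot$ and 12 km, this gives $T<8\times10^7$ K. Light elements would lower $T$.

We assume a neutrino luminosity below $10^{42}(T/10^9\,\mathrm K)^8$ erg s$^{-1}$. This is about a hundred times the modified Urca value [16], but it excludes direct Urca cooling. Then $L\le2\times10^{33}$ erg s$^{-1}$ and $f_c\ge209$ Hz, so

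$$
h_0<1.7\times10^{-27}\ \text{ at every frequency},\qquad
\alpha<6\times10^{-7}\left(\frac{400\ \mathrm{Hz}}{f}\right)^4 . \tag{19}
$$

## IV. Discussion

For $r$-mode emission, our limits go beyond the direct limits of Refs. [2–4] for all twelve SNRs throughout 15–150 Hz. For G189.1+3.0, the strain in Eq. (19) is more than twenty times below the best limit in Ref. [4] for any target. The same damping bound applies to the 86–97 Hz band searched for $r$-modes of PSR J0537−6910 [22]. There the fiducial damping exceeds the driving by a factor above 40.

We have not improved the limits on static deformations, for which Ref. [4] remains the standard. Our limits are also indirect: Bounds 1 and 2 are proved for Eq. (5), and applying them requires the assumptions of Sec. II A. We do not cover a gradual loss of rigidity at the base of the crust, superfluid neutrons decoupled from the layer, Alfvén waves that return coherently, or amplitudes large enough to break or melt the crust.

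The dependence on the adopted parameters is weak, since Eq. (17) implies

$$
f_c\propto\left(f_t^4\,\eta^{1/2}N^{-2}\right)^{2/19}.
$$

The margin at 150 Hz and $10^9$ K is nevertheless only a factor of 2.3. A heavier star or relativistic corrections could reopen the top of the band at that temperature. A tenfold error in the ratio of rates would still exclude frequencies up to 125 Hz at $10^9$ K, and the whole band at $2\times10^8$ K.

Future searches of these remnants for $r$-modes should therefore favor frequencies above about 160 Hz. A persistent signal in the excluded band would point to a static deformation, or to a crust–core interface unlike the one assumed here.
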